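# A Lyapunov centre theorem at zero frequency, and sharp bifurcation theorems for systems with Coriolis forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a $C^2$ Hamiltonian with two degrees of freedom. We prove that a global branch of closed orbits emanates from every isolated equilibrium with Brouwer index $-1$ and Hessian of rank three, even if the linearization is nilpotent. For Newtonian systems with Coriolis forces, we then determine exactly which combinations of Hessian and index force closed orbits, which exclude them, and which allow both. This gives the optimal form of the theorems of Gołębiewska, Pérez-Chavela, Rybicki and Ureña, settles their conjecture, and answers their three other questions.

## 1. Setting and known results

Consider
$$\ddot q-2\alpha\dot q+V'(q)=0,\qquad q=(x,y)\in\Omega\subset\mathbb R^2,\qquad \alpha(x,y)=(-y,x),\tag{1}$$
where $V\in C^2$ has isolated critical points. Fix a critical point $q_0$. Let $\beta=(\beta_1,\beta_2)$, with $\beta_1\ge\beta_2$, be the eigenvalues of $V''(q_0)$, and let $\iota$ be the Brouwer index of $V'$ at $q_0$. If $V''(q_0)\ne0$, reduction to one variable gives $|\iota|\le1$.

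In the *spatial* problem $V$ also depends on $z$, and one adds $\ddot z+V_z=0$. One assumes that $V_z(x,y,0)=0$, and that every critical point has $z=0$ and $\beta_3:=V_{zz}>0$. Then $\beta$ and $\iota$ refer to $V(x,y,0)$.

System (1) has the Hamiltonian
$$H=\tfrac12(p_x-2y)^2+\tfrac12p_y^2+V=\tfrac12|\dot q|^2+V,$$
whose gradient also has index $\iota$. The characteristic polynomial of the linearization is
$$\lambda^4+(\beta_1+\beta_2+4)\lambda^2+\beta_1\beta_2.\tag{2}$$
By interpolation, periodic solutions satisfy $\|\dot q\|_\infty\le C(\|q-q_0\|_\infty+\|V'(q)\|_\infty)$. We may therefore work in configuration space or in phase space.

For a Hamiltonian system on an open set $\mathcal U$, a *closed orbit* is a pair $(T,u)\in(0,\infty)\times C(S^1,\mathcal U)$ such that $u(2\pi t/T)$ is a solution. It is *trivial* if $u$ is constant. Let $\mathcal N$ be the locally compact space of nontrivial closed orbits, and $\Lambda$ its closure. Following [G], a *branch* is a component of $\Lambda$ that is unbounded, reaches $\partial\mathcal U$, or contains two trivial orbits.

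**Theorem A** (Dancer–Rybicki [DR], in the form of [G, §5]). *Let $H\in C^2(\mathcal U)$ have isolated critical points. Suppose that the critical point $u_0$ has nonzero index and that $i\omega$, $\omega>0$, is a simple eigenvalue of the linearization. Then $(2\pi/\omega,u_0)$ lies on a branch.*

The equilibrium of (1) is hyperbolic exactly when $\beta$ lies in
$$\mathcal R_0=\{\beta_1<0,\ \sqrt{-\beta_1}+\sqrt{-\beta_2}>2\}.$$
The boundary $\partial\mathcal R_0$ has three parts:

- the **ray** $\beta_1=0$, $\beta_2<-4$, where (2) has a double root $0$ and a real pair;
- the **corner** $(0,-4)$, where the linearization is a single nilpotent Jordan block;
- the **arc** $\beta_1<0$, $\sqrt{-\beta_1}+\sqrt{-\beta_2}=2$, where (2) has double roots $\pm i\omega_0\neq0$.

**Theorem B** ([G, Theorems 3.1 and 3.3]). *In the plane, there are no nontrivial closed orbits near $q_0$ if $\beta\in\mathcal R_0$, and a branch emanates from $q_0$ if $\beta\notin\overline{\mathcal R}_0$ and $\iota\ne0$. In space, $(2\pi/\sqrt{\beta_3},q_0)$ lies on a branch if $\iota\ne0$.*

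Four problems are left open in [G, §3].

1. On the arc, find conditions that imply or exclude bifurcation.
2. On the ray, a branch is conjectured to exist if $\iota<0$ and not to exist if $\iota>0$. No conjecture is made for the corner.
3. On the ray or at the corner, can the branch of the spatial problem be planar?
4. Can the hypothesis $\iota\ne0$ be dropped in space?

**Other related work.** Extensions of Theorem A, such as [RR, S], require a nonzero imaginary eigenvalue. On the arc, the local families are classical when the quartic normal form coefficient is nonzero [MS, M]. On the ray, centre manifold reduction is the standard local tool; see [HM] for computations in the four-body problem. At the corner it gives no reduction. Normal form unfoldings of such nilpotent equilibria are studied in [Mo]. Closed orbits of prescribed energy are known for second-order Lagrangians [BV, KV], whose Hamiltonians have the special form $p_1q_2+h(q_1,q_2,p_2)$. I know of no earlier solution of the four problems in the generality below.

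## 2. New results

**Theorem 1.** *Let $H\in C^2(\mathcal U)$, $\mathcal U\subset\mathbb R^4$, have isolated critical points. Let $u_0$ be a critical point of index $-1$ with $\operatorname{rank}H''(u_0)=3$, whose linearization has no nonzero imaginary eigenvalue. Then there are a sign $\sigma$, a number $E_0>0$, a set $\mathcal S\subset\mathcal N$ and a connected set $\mathcal C\subset\mathcal N$ with the following properties, where $e=\sigma(H-H(u_0))$.*

*(a) The map $e:\mathcal S\to(0,E_0]$ is proper, and $\mathcal S\cap\{e<E_0\}$ is open in $\mathcal N$. The periods in $\mathcal S$ are minimal. As $e\to0$, they tend to infinity and the orbits converge uniformly to $u_0$.*

*(b) $\mathcal C\cap\mathcal S$ contains an orbit of every energy $e\in(0,E_0]$.*

*(c) The remainder $\mathcal C\setminus\mathcal S$ has unbounded periods, or its orbits lie in no common compact subset of $\mathcal U$, or it accumulates at a trivial orbit $(T,u_1)$ with $u_1\neq u_0$.*

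We then say that *a branch emanates from $(\infty,u_0)$*. Part (c) is the global alternative: $\mathcal C$ has a second end besides the one at $u_0$. No condition on higher derivatives is imposed, so the degeneracy may have infinite order.

Together with Theorem A, this shows that in $\mathbb R^4$ every equilibrium of index $-1$ with Hessian of rank at least three emits a branch, whatever its spectrum.

**Theorem 2.** *For system (1), the following table covers all possible pairs $(\beta,\iota)$.*

| $\beta$ | $\iota$ | Closed orbits near $q_0$ | Source |
|---|---|---|---|
| outside $\overline{\mathcal R}_0$ | $\ne0$ | always | [G] |
| $\mathcal R_0$ | $1$ | never | [G] |
| ray or corner | $-1$ | always, from $(\infty,q_0)$ | §3 |
| ray | $0$ or $1$ | never | §4 |
| arc | $1$ | either | §5 |
| corner | $0$ or $1$ | either | §6 |
| outside $\overline{\mathcal R}_0$ | $0$ | either | §6 |

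*"Always" means that a branch emanates from $q_0$ for every such $V$. "Never" means that, for every such $V$, some neighbourhood of $q_0$ contains no nontrivial closed orbit. "Either" means that, for each such pair $(\beta,\iota)$, one polynomial potential has a curve of nontrivial closed orbits shrinking to $q_0$, and another has none near $q_0$.*

*In the third row $\sigma=+1$. On the ray with $\iota=-1$, each energy slightly above $V(q_0)$ carries exactly one periodic trajectory near $q_0$.*

In particular, **every critical point of nonzero index that is not a local maximum emits a branch, with no hypothesis on the Hessian.**

By Lemma 6 below, on the ray no branch contains a point $(T,q_0)$ with $T$ finite. The existence half of the conjecture can therefore hold only with $T=\infty$. Theorem 2 proves the conjecture in that form. It also shows that the existence half extends to the corner, while the nonexistence half does not.

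**Theorem 3.** *Let $\beta$ lie on the arc, and put $T_0=2\pi/\omega_0$.*

*(a) Let $V$ be real analytic, and let $D(r)=-4\kappa r^2+O(r^4)$ be the even analytic function defined in §5, with $\kappa$ given by (9). If $D\le0$ near $0$, a curve of nontrivial closed orbits emanates from $(T_0,q_0)$. Otherwise some neighbourhood of $q_0$ contains no nontrivial closed orbit of any period.*

*(b) Every $V\in C^2$ agrees near $q_0$ with a $C^2$ potential for which no branch contains $(T_0,q_0)$.*

Part (a) covers every order of degeneracy; the classical case is $\kappa\ne0$. Part (b) shows that no local hypothesis can make the curve a global branch.

**Theorem 4.** *Consider the spatial problem.*

*(a) For every $\beta$ with $\beta_1\beta_2=0$ and every $\beta_3>0$, there is an analytic potential with $\iota=0$ and no nontrivial closed orbit at all. So the hypothesis $\iota\ne0$ cannot be dropped.*

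*(b) On the ray and at the corner, all nontrivial closed orbits near $(2\pi/\sqrt{\beta_3},q_0)$ are nonplanar.*

For the restricted triangular four-body problem, [G, Theorem 4.1] gives seven libration points that emit branches, "either planar or spatial". We improve this as follows.

**Corollary 5.** *For all positive masses, at least eight libration points emit a branch containing nonplanar orbits arbitrarily close to the point. At least five of them also emit a branch of the planar problem.*

Eight is optimal, since some masses have exactly eight libration points [BL].

## 3. Proof of Theorem 1

We perturb $u_0$ to a saddle-centre, apply Theorem A, and pass to the limit. The difficulty is to bound the periods. For this we find a function whose zeros along small bounded orbits are all simple. Counting zeros along a branch is an idea of Rabinowitz [R]. Orbits with one maximum and one minimum are the "simple closed characteristics" of [BV].

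We write $X$ for the Hamiltonian vector field, so that $\dot q_j=H_{p_j}$ and $\dot p_j=-H_{q_j}$. The first lemma is standard.

**Lemma 6.** *Let $(T_n,u_n)\in\mathcal N$, with $T_n\to T<\infty$ and $u_n$ converging to a constant $u_*\in\mathcal U$. Then $u_*$ is an equilibrium, $T>0$, and the linearization at $u_*$ has a nonconstant $T$-periodic solution.*

*Proof.* Since $X(u_n)$ has mean zero, $X(u_*)=0$. The function $v_n=u_n'/\|u_n'\|_\infty$ solves $v'=\frac{T_n}{2\pi}X'(u_n)v$. A subsequence converges to a solution of $v'=\frac T{2\pi}X'(u_*)v$ with norm one and mean zero. This solution is nonconstant, so $T>0$. ∎

### 3.1 Normalization

Put
$$H_0=\tfrac12p_2^2+p_1q_2-\tfrac12p_1^2,\qquad w=(q_2,p_1,p_2),\qquad B=\{|q_1|\le r,\ |w|\le r\}.$$
Throughout §3, $\varepsilon>0$ is a small absolute constant, and the constants in $O(\cdot)$ are absolute. Call a $C^2$ function $H=H_0+R$ *admissible* if

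- $R(0)=0$ and $\|R''\|\le\varepsilon$ on $B$;
- $0$ is its only critical point in $B$, and has index $-1$.

By Williamson's classification [W], the rank-three quadratic Hamiltonians on $\mathbb R^4$ with eigenvalues $0,0,\pm\mu$ form two linear symplectic classes. They are represented by $\pm(\frac12p_1^2+\mu p_2q_2)$ if $\mu>0$, and by $\pm(\frac12p_2^2+p_1q_2)$ if $\mu=0$. For $0\le\mu<1$, the form $Q_\mu=H_0-\frac12\mu^2q_2^2$ has this rank and these eigenvalues. So $\pm Q_\mu$ also represent the two classes.

Multiply $H-H(u_0)$ by a small constant of suitable sign $\sigma$; this only rescales time. After an affine symplectic change, $u_0=0$ and the quadratic part is $Q_\mu$ with $\mu^2\le\varepsilon/4$. For small $r$, the Hamiltonian is then admissible, $\|R''\|\le\varepsilon/2$ on $B$, and $0$ is the only critical point in $2B\subset\mathcal U$.

The form $Q_\mu$ has signature $(+,+,-,0)$. So does the Hessian of $\frac12|\dot q|^2+V$ on the ray and at the corner. Hence $\sigma=+1$ there, and the third row of Theorem 2 follows from Theorem 1.

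### 3.2 The nodal lemma

Suppose $R(0)=0$, $R'(0)=0$ and $\|R''\|\le\varepsilon$ on $B$. Write $H_0=\frac12\langle Aw,w\rangle$, where $\det A=-1$. For $|s|\le r$, the contraction principle gives a unique solution $w=\phi(s)$ of $H_w(s,w)=0$ with $|w|\le r$. It is $C^1$, and $\phi'=O(\varepsilon)$.

Put $g(s)=H(s,\phi(s))$. Then $g'(s)=R_{q_1}(s,\phi(s))$, so $g\in C^2$ and $g''=O(\varepsilon)$. With $v=w-\phi(q_1)$, Taylor's formula gives
$$\begin{gathered}H=g(q_1)+H_0(v)+O(\varepsilon|v|^2),\\ H_w=Av+O(\varepsilon|v|),\qquad H_{q_1}=g'(q_1)+O(\varepsilon|v|).\end{gathered}\tag{3}$$
The linear homotopy from $H'$ to $(g'(q_1),Av)$ vanishes only where $v=0$ and $g'=0$. Thus the index of $H'$ is minus that of $g'$, and
$$H\text{ is admissible}\iff sg'(s)>0\ \text{ for }0<|s|\le r.\tag{4}$$

Define functions on $B$ by
$$a=H_{p_1},\quad b=H_{p_1}+H_{q_2},\quad c=H_{p_2},\quad d=g'(q_1),\quad \rho=\sqrt{a^2+b^2+c^2+d^2}.$$
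Along solutions, $a=\dot q_1$, $c=\dot q_2$ and $b=\frac d{dt}(q_1-p_2)$.

Write $v=(v_1,v_2,v_3)$. By (3), $(a,b,c)=(v_1-v_2,v_1,v_3)+O(\varepsilon|v|)$, and $\rho$ is comparable to $|H'|$. Also $2H_0(v)=v_1^2+v_3^2-(v_1-v_2)^2$. Setting $G=g+\frac14(g')^2$, we obtain
$$H-G(q_1)=\tfrac12(b^2+c^2-a^2)-\tfrac14d^2+O(\varepsilon\rho^2).\tag{5}$$
Differentiating $a=q_2-p_1+R_{p_1}$ and $b=q_2+R_{p_1}+R_{q_2}$ along solutions gives
$$\dot a=c+d+O(\varepsilon\rho),\qquad \dot b=c+O(\varepsilon\rho).\tag{6}$$

**Lemma 7.** *Let $H$ be admissible. If a nonconstant solution of energy $E$ stays in $B$ for all $t\in\mathbb R$, then $E>0$, and all zeros of $b$ along it are simple.*

*Proof.* We have $G(0)=0$ and $G'=g'(1+g''/2)$. By (4), $G$ is strictly decreasing on $[-r,0]$ and strictly increasing on $[0,r]$.

Let $K$ be the closure of the orbit, a compact invariant set. Take any point maximizing $G(q_1)$ on $K$. Either $q_1$ has a positive maximum there, or it has a negative minimum there, or $q_1\equiv0$ on $K$. In each case $a=0$ and $d\,\dot a\le0$ at that point. By (6), $|d|\le|c|+O(\varepsilon\rho)$. Hence (5) gives, at that point,
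$$E-\max_KG(q_1)=\tfrac18\rho^2+\tfrac38(b^2+c^2-d^2)+O(\varepsilon\rho^2)\ge\tfrac1{10}\rho^2.\tag{7}$$
In particular, $G(q_1)\le E$ on $K$.

If $E\le0$, then $G(q_1)\equiv0$ on $K$. Every point is then a maximum point, so (7) gives $\rho\equiv0$. This is impossible for a nonconstant solution, so $E>0$.

Now suppose $b=\dot b=0$ at some time. By (6), $c=O(\varepsilon\rho)$. Then (5) gives
$$0\le E-G(q_1)=-\tfrac12a^2-\tfrac14d^2+O(\varepsilon\rho^2)\le-\tfrac15\rho^2.$$
So $\rho=0$, which is again impossible. ∎

### 3.3 Compactness

Choose a smooth function $\chi$, supported in the interior of $2B$ and equal to $1$ near $B$. Put
$$H_\delta=H+\tfrac\delta2\chi q_1^2,\qquad 0\le\delta\le\delta_0.$$
This replaces $g$ by $g+\delta s^2/2$. For small $\delta_0$, each $H_\delta$ is therefore admissible by (4), and has the same critical points in $\mathcal U$ as $H$. For $\delta>0$,
$$\det H_\delta''(0)=(g''(0)+\delta)\det H_{ww}(0)<0.$$
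So the linearization has a real pair of eigenvalues and a simple imaginary pair $\pm2\pi i/T_\delta$.

Let $I$ be the compact set of pairs $(\delta,u)$ such that the $H_\delta$-orbit of $u$ stays in $B$ for all time. By Lemma 7, the energy $e=H_\delta(u)$ is nonnegative on $I$ and vanishes only when $u=0$. By compactness, $u\to0$ uniformly on $I$ as $e\to0$. Fix $E_0>0$ such that $e\le E_0$ implies $u\in\operatorname{int}B$ on $I$.

Let $\mathcal N_\delta$ and $\Lambda_\delta$ refer to $H_\delta$. Let $\mathcal S_\delta\subset\mathcal N_\delta$ consist of the closed orbits in $B$ with $e\le E_0$ along which $b$ has exactly two zeros per period. Superscripts, as in $\mathcal S_\delta^{<E}$, restrict the energy. Put $\mathcal S=\mathcal S_0$ and $o_\delta=(T_\delta,0)$.

**Lemma 8.** *Let $0<E\le E_0$.*

*(i) The set $\{(\delta,\gamma):\gamma\in\mathcal S_\delta^{<E}\}$ is open in $\{(\delta,\gamma):\gamma\in\mathcal N_\delta\}$.*

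*(ii) The set $\{(\delta,\gamma):\gamma\in\mathcal S_\delta^{\ge E}\}$ is compact.*

*(iii) For $\delta>0$, the set $\{o_\delta\}\cup\mathcal S_\delta^{<E}$ is open in $\Lambda_\delta$, and $\{o_\delta\}\cup\mathcal S_\delta^{\le E}$ is compact.*

*Proof.* Both $b$ and $\dot b$ are continuous functions of $(\delta,u)$. By Lemma 7, the number of zeros per period is locally constant among nontrivial closed orbits in $B$. Together with the choice of $E_0$, this proves (i).

(ii) The set $I\cap\{e\ge E\}$ is compact, invariant and free of equilibria. We claim that there is $L$ such that $b$ vanishes on each of its orbit segments of duration $L$.

Otherwise, a limit of longer and longer segments is a complete orbit with $b\ge0$ throughout, or $b\le0$ throughout. Along it, $q_1-p_2$ is monotone and bounded. This function is then constant on the $\omega$-limit set, so $b\equiv0$ there. That contradicts Lemma 7.

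Thus the periods in (ii) are at most $2L$. They are bounded away from zero, since otherwise a limit point would be an equilibrium. Compactness follows from Arzelà–Ascoli and the local constancy of the number of zeros.

(iii) Let $u_n(t)$ be nonconstant periodic solutions for $H_\delta$ tending uniformly to $0$. Shift time so that $|\dot u_n|$ is largest at $t=0$. A subsequence of $\dot u_n/|\dot u_n(0)|$ converges in $C^1_{\rm loc}$ to a nonzero bounded solution $\xi$ of the linearization. This is a harmonic oscillation of period $T_\delta$.

Let $\ell$ be the linear form $q_1-p_2$. The quadratic part of $H_\delta$ is admissible, so Lemma 7, applied to a small multiple of $\xi$, shows that $\ell(\xi)\not\equiv0$. Hence $b(u_n)=\ell(\dot u_n)$, after normalization, converges in $C^1_{\rm loc}$ to a sinusoid with zeros spaced $T_\delta/2$ apart.

Consequently, if $b(u_n)$ has two zeros per period $T_n$, then $T_n\to T_\delta$. Conversely, if $T_n\to T_\delta$, it has two zeros per period for large $n$. Moreover, $o_\delta\in\Lambda_\delta$ by Theorem A, and $o_\delta$ is isolated among the trivial orbits of $\Lambda_\delta$ by Lemma 6. Now (iii) follows from (i) and (ii). ∎

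This proves part (a) of Theorem 1. Indeed, the periods in $\mathcal S$ are minimal because $\dot b$ has opposite signs at the two zeros. They tend to infinity as $e\to0$ by Lemma 6.

### 3.4 The global branch

Add to $\mathcal N$ a point $*$ with basic neighbourhoods $\{*\}\cup\mathcal S^{<E}$. By (a), the resulting space is locally compact Hausdorff, and $\{*\}\cup\mathcal S$ is compact. Take its one-point compactification, with added point $\dagger$ (an isolated point if the space is already compact).

**Claim.** *The points $*$ and $\dagger$ lie in the same component.*

Suppose not. Then some open and closed set contains $*$ but not $\dagger$. So there are an open set $\mathcal K\subset\mathcal N$ and $E\in(0,E_0)$ such that $\mathcal S^{\le E}\subset\mathcal K$ and $\mathcal K_1=\mathcal K\setminus\mathcal S^{<E}$ is compact.

Choose an open neighbourhood $\mathcal O$ of $\mathcal K_1$ in $(0,\infty)\times C(S^1,\mathcal U)$ so small that:

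- $\overline{\mathcal O}\cap\mathcal N\subset\mathcal K$;
- the periods in $\overline{\mathcal O}$ lie in a compact subset of $(0,\infty)$;
- the loops in $\overline{\mathcal O}$ lie in a compact subset of $\mathcal U$ without critical points.

By Arzelà–Ascoli, $\{(\delta,\gamma):\gamma\in\mathcal N_\delta\cap\overline{\mathcal O}\}$ is compact. The inclusions
$$\mathcal N_\delta\cap\partial\mathcal O\subset\mathcal S_\delta^{<E},\qquad \mathcal S_\delta^{=E}\subset\mathcal O$$
hold for $\delta=0$. By this compactness and Lemma 8(i),(ii), they hold for small $\delta>0$. For such $\delta$,
$$\{o_\delta\}\cup\mathcal S_\delta^{<E}\cup(\mathcal N_\delta\cap\mathcal O)=\{o_\delta\}\cup\mathcal S_\delta^{\le E}\cup(\mathcal N_\delta\cap\overline{\mathcal O}).$$
By Lemma 8(iii), the left side is open in $\Lambda_\delta$ and the right side is compact. So the component of $o_\delta$ is compact and contains only one trivial orbit. This contradicts Theorem A and proves the claim.

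By Zorn's lemma there is a minimal compact connected set $Y$ containing $*$ and $\dagger$. Put $\mathcal C=Y\setminus\{*,\dagger\}$. It accumulates at both points.

A classical argument shows that $\mathcal C$ is connected. Suppose $\mathcal C=U_1\sqcup U_2$, with both sets nonempty and relatively open. By minimality, $*$ and $\dagger$ lie in different components of the compact set $U_j\cup\{*,\dagger\}$. This set therefore splits into disjoint compact sets $A_j\ni*$ and $B_j\ni\dagger$. Then $A_1\cup A_2$ and $B_1\cup B_2$ disconnect $Y$, a contradiction.

If $\mathcal C$ missed $\mathcal S^{=E}$ for some $E\in(0,E_0]$, then $\mathcal C\cap\mathcal S^{<E}$ would be nonempty, open and closed in $\mathcal C$. Hence $\mathcal C\subset\mathcal S$, and $\mathcal C$ could not accumulate at $\dagger$. This proves (b).

Finally, $\mathcal C\setminus\mathcal S$ accumulates at $\dagger$, so it is not relatively compact in $\mathcal N$. If the first two alternatives in (c) fail, Arzelà–Ascoli gives a sequence in it with bounded periods converging to a constant loop $u_1$. By Lemma 6, $u_1$ is an equilibrium different from $u_0$, and the limiting period is positive. This proves (c). ∎

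## 4. The ray: nonexistence and uniqueness

Let $\beta$ lie on the ray. Use coordinates $(\xi,\eta)$ along the centre and hyperbolic subspaces, and write $X=(X_c,X_h)$. The hyperbolic part $A_h$ of the linearization has negative determinant.

The centre manifold theorem for $C^1$ fields [V] gives a locally invariant $C^1$ surface $M=\{\eta=\psi(\xi)\}$, with $\psi(0)=0$ and $\psi'(0)=0$. It contains all orbits that stay near the equilibrium for all time. On a small disc, the reduced field $Y(\xi)=X_c(\xi,\psi(\xi))$ vanishes only at $0$.

The function $Z=X_h-\psi'(\xi)X_c$ vanishes on $M$. With $v=\eta-\psi(\xi)$, it follows that $Z=A_hv+o(|v|)$ as $(\xi,\eta)\to0$. The linear homotopies
$$X\simeq(X_c,Z)\simeq(Y(\xi),A_hv)$$
therefore have no zeros near $0$ other than $0$. Hence $\iota=-\operatorname{ind}(Y,0)$.

A periodic trajectory of $Y$ must surround $0$, and it forces $\operatorname{ind}(Y,0)=1$ by Poincaré's index theorem. So there is none unless $\iota=-1$.

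Near $0$ the surface $M$ is symplectic and $X$ is tangent to it. Thus any critical point of $H|_M$ is a zero of $X$. Two periodic trajectories of equal energy would bound an annulus avoiding $0$ and containing a critical point of $H|_M$. This is impossible, which proves uniqueness. Existence was proved in §3. ∎

## 5. The arc: proof of Theorem 3

After a translation and a rotation, and up to a constant,
$$V=-\tfrac12(k_1^2x^2+k_2^2y^2)+R,\qquad R=o(|q|^2),\qquad k_1+k_2=2,\qquad \omega_0^2=k_1k_2.$$
Let $[\cdot]$ denote the mean over $S^1$, and put $\langle f,h\rangle=[f\cdot h]$. Closed orbits of period $2\pi/\omega$ are the solutions of
$$L_\omega q:=-\omega^2q''+2\omega\alpha q'-V''(0)q=R'(q).$$
Integration by parts gives
$$\langle L_\omega q,q\rangle=\big[(\omega x'+k_2y)^2+(\omega y'-k_1x)^2\big]\ge0.\tag{8}$$
So the kernel of the symmetric Fredholm operator $L_{\omega_0}:C^2\to C^0$ is spanned by the unit vectors
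$$\varphi=(\sqrt{k_2}\cos\theta,\sqrt{k_1}\sin\theta)\quad\text{and}\quad\varphi'.$$
In particular, the double eigenvalues $\pm i\omega_0$ are not semisimple.

**The function $D$.** Let $V$ be analytic. For $(r,\omega)$ near $(0,\omega_0)$, the implicit function theorem gives a unique small $w(r,\omega)\perp\varphi,\varphi'$ such that $q=r\varphi+w$ satisfies
$$L_\omega q-R'(q)\in\operatorname{span}(\varphi,\varphi').$$
This residual is orthogonal to $q'$, while $\langle\varphi,q'\rangle=0$ and $\langle\varphi',q'\rangle=r$. It also vanishes at $r=0$. It therefore equals $rP(r,\omega)\varphi$, with $P$ analytic. The shift $\theta\mapsto\theta+\pi$ shows that $P$ is even in $r$.

On first harmonics, $L_\omega$ acts as the Hermitian matrix
$$\begin{pmatrix}\omega^2+k_1^2&-2i\omega\\2i\omega&\omega^2+k_2^2\end{pmatrix},$$
which has positive trace and determinant $(\omega^2-\omega_0^2)^2$. The number $P(0,\omega)$ is its Schur complement in the direction of $\varphi$, so it equals this determinant divided by a positive function. The Morse lemma with a parameter now gives an analytic coordinate $\tilde\omega=\tilde\omega(r,\omega)$ with
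$$P=D(r)+\tilde\omega^2,\qquad D(r):=\min_{\omega\text{ near }\omega_0}P(r,\omega).$$
If $D\le0$ near $0$, then $\tilde\omega=\pm\sqrt{-D(r)}$, $r>0$, gives the required curve.

Let $V_3,V_4$ be the cubic and quartic Taylor terms of $V$. Then $w(r,\omega_0)=r^2L_{\omega_0}^{-1}V_3'(\varphi)+O(r^3)$, where $V_3'(\varphi)$ contains only the harmonics $0$ and $2$. Insert this into $rP(r,\omega_0)=-\langle R'(q),\varphi\rangle$ and use Euler's identity. The result is $P(r,\omega_0)=-4\kappa r^2+O(r^4)$, where
$$\kappa=[V_4(\varphi)]+\tfrac12\big\langle V_3'(\varphi),L_{\omega_0}^{-1}V_3'(\varphi)\big\rangle.\tag{9}$$
The minimizing $\omega$ is $\omega_0+O(r^2)$, so $D$ has the same expansion.

**Nonexistence for all periods.** If $D$ is not $\le0$ near $0$, then $D(r)\ge c_0r^{2m}$ near $0$ for some $c_0>0$ and $m\ge1$. Put $K=2m+2$.

We use the normal form at a nonsemisimple $1:-1$ resonance [M]. There are analytic local coordinates $(\zeta,\eta)\in\mathbb C^2$ in which
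$$\dot\zeta=iW\zeta+\eta+O_K,\qquad\dot\eta=iW\eta-F\zeta+O_K.\tag{10}$$
Here $W,F$ are real polynomials in $|\zeta|^2$ and $\operatorname{Im}(\bar\zeta\eta)$, with $W(0)=\omega_0$ and $F(0)=0$. The symbol $O_K$ denotes analytic terms of order at least $K$. It follows that
$$\tfrac12\tfrac{d^2}{dt^2}|\zeta|^2=|\eta|^2-F|\zeta|^2+O_{K+1}.$$

Suppose there are arbitrarily small nontrivial closed orbits. On one of them, take a point where $|\zeta|$ attains its maximum $s$. There $|\eta|^2\le Fs^2+O_{K+1}$. Hence $|\eta|=O(s^2)$, and in particular $s>0$. Put
$$\nu_0=\operatorname{Im}(\bar\zeta\eta)/s^2=O(s),\qquad \Phi(\nu)=\nu^2-F(s^2,\nu s^2).$$
Since $|\eta|\ge|\nu_0|s$, we have $\Phi(\nu_0)\le Cs^{K-1}$. On the other hand, $\Phi(C's)>0$ for a large constant $C'$. By continuity, some $\nu=O(s)$ satisfies $|\Phi(\nu)|\le Cs^{K-1}$.

Put $\omega=W(s^2,\nu s^2)+\nu$. The loop $\zeta=se^{i\omega t}$, $\eta=i\nu\zeta$ solves (10) with an error that is $O(s^K)$ in $C^1$. In the original coordinates, its position component therefore satisfies
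$$\|L_\omega q-R'(q)\|_\infty=O(s^K).$$
The leading part $(se^{i\theta},0)$ of the loop is a nonzero periodic orbit of the linearization. So after a phase shift, $q=r\varphi+\tilde w$, where $r$ is comparable to $s$ and $\tilde w\perp\varphi,\varphi'$ is small in $C^2$.

The equation defining $w$ is locally invertible, uniformly in $(r,\omega)$. Hence $\tilde w-w(r,\omega)=O(s^K)$ in $C^2$, and so $rP(r,\omega)=O(s^K)$. Thus
$$c_0r^{2m}\le D(r)\le P(r,\omega)=O(r^{2m+1}),$$
which is false for small $r$. This proves (a).

The choices $R=\pm|q|^4$ give both signs of $\kappa$, and so prove the arc row of Theorem 2.

**Proof of (b).** Let $\psi(s)=\max(s-\frac12,0)^3$. On $|q|<2\rho$ consider
$$\hat V=V-\tau\rho^2\psi(|q|/\rho).$$
As $\rho\to0$, the rescaled potential $\rho^{-2}\hat V(\rho q)$ converges in $C^2$ to the potential with $R=-\tau\psi(|q|)$.

Fix $\tau>0$ small. For small $\rho$, the rescaled Hessian is uniformly close to $V''(0)$, so $0$ is the only critical point. There is also no nontrivial closed orbit of period $T_0/2$ or $3T_0/2$. Indeed, its derivative would lie in the kernel of a small perturbation of the invertible operator $L_\omega$.

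By (8), the limit potential has no closed orbit with $\max|q|=1$. By Arzelà–Ascoli, the same holds for small $\rho$ and periods in $[T_0/2,3T_0/2]$. Therefore
$$\Lambda\cap\{T_0/2\le T\le3T_0/2,\ \max|q|\le1\}$$
is compact and open in $\Lambda$. By Lemma 6 it contains no trivial orbit other than $(T_0,0)$. Hence that point lies on no branch. ∎

## 6. Examples: end of the proofs of Theorems 2 and 4

In this section the planar Hessian at $0$ has eigenvalues $0$ and $\gamma$.

**No closed orbits.** Let
$$U=\tfrac13x^3+\tfrac12\gamma y^2+\tfrac14y^4.$$
The origin is an isolated critical point, of index $0$ because $U_x\ge0$. For the spatial potential $U+\frac12\beta_3e^xz^2$,
$$\tfrac d{dt}(\dot x+2y)=-x^2-\tfrac12\beta_3e^xz^2.$$
A periodic solution must have $x=z=0$, and then $\dot y=0$. This proves Theorem 4(a). Restricting to $z=0$ gives the planar nonexistence examples with $\iota=0$.

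At the corner, $V=-2y^2-\frac14x^4$ has $\iota=1$. Identity (8) also holds for $(k_1,k_2)=(0,2)$. On a closed orbit it gives $[(\dot x+2y)^2+\dot y^2]=-[x^4]$, so the orbit is trivial.

**Curves of closed orbits.** For $\gamma\ge-4$ and $k\in\{7,8\}$, let
$$V=\tfrac12(\gamma+x^2)y^2+\tfrac14y^4-\tfrac1kx^k.$$
Near $0$, the derivative $V_y=(\gamma+x^2+y^2)y$ vanishes only for $y=0$, where $V_x=-x^{k-1}$. Thus $0$ is an isolated critical point. Its index is $0$ if $k=7$, and $1$ if $k=8$ and $\gamma=-4$.

With $p=\dot x+2y$, system (1) reads
$$\dot x=p-2y,\qquad \ddot y=2p-(\gamma+4+x^2+y^2)y,\qquad\dot p=x^{k-1}-xy^2.$$
For small $s>0$, put $\nu=\sqrt{\gamma+4+s^2}\ge s$ and $h=s^{(k-2)/2}$. Substitute
$$\tau=\nu t,\qquad x=s+hX/\nu,\qquad y=hY,\qquad p=sh^2Z/\nu.$$
The system becomes
$$\begin{aligned}X'&=-2Y+(sh/\nu)Z,\\ Y''&=-Y-\nu^{-2}(x^2-s^2+y^2)Y+2(sh/\nu^3)Z,\\ Z'&=(x/s)^{k-1}-(x/s)Y^2.\end{aligned}$$
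Since $h/s^2\to0$, the coefficients of this polynomial system extend continuously to $s=0$. The limit is $X'=-2Y$, $Y''=-Y$, $Z'=1-Y^2$.

Start with $X=Y=Z=0$ and $Y'=A$. At $s=0$,
$$Y=A\sin\tau,\qquad Z=\int_0^\tau(1-A^2\sin^2\theta)\,d\theta.$$
The map $(\tau,A)\mapsto(Y,Z)$ vanishes at $(\pi,\sqrt2)$, with Jacobian determinant $2\pi$. By the implicit function theorem, this zero persists continuously for small $s>0$.

The resulting nonconstant solutions have $y=\dot x=0$ at two different times. The symmetry $(x,y,t)\mapsto(x,-y,-t)$ makes them periodic. They shrink to $0$ as $s\to0$. This completes the proof of Theorem 2. ∎

**Proof of Theorem 4(b).** On the ray and at the corner, (2) has no nonzero imaginary root. By Lemma 6 applied to the planar system, nontrivial planar closed orbits cannot converge to $(2\pi/\sqrt{\beta_3},q_0)$. ∎

## 7. Proof of Corollary 5

With the centre of mass at the origin, the potential is
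$$V(q,z)=-\tfrac12|q|^2-\sum_{j=1}^3m_j/r_j,$$
where $r_j$ is the distance to the $j$th primary. Thus $V_z=zW$, with $W=\sum m_j/r_j^3>0$.

There are finitely many libration points [KRS]. By [G, Lemma 4.3], the planar gradient has degrees $-2,-1,-1,-1,1,1,1$ on seven disjoint regions.

At a libration point put $m=W=\beta_3$. The planar Hessian is
$$-I+\sum m_jr_j^{-3}(I-3n_jn_j^{\mathsf T}),$$
with unit vectors $n_j$. Its trace is $-2-m\ne0$, so $|\iota|\le1$. Hence at least five libration points have index $-1$, and at least three have index $1$. By Theorem 2, those of index $-1$ emit planar branches.

It remains to find nonplanar orbits at every point $q_0$ with $\iota\ne0$. The eigenvalues $\beta_j$ lie in $[-1-2m,\,m-1]$ and have sum $-2-m$. So $\beta_1\beta_2\ge(m-1)(-1-2m)$. At $\lambda=ik\sqrt m$, the polynomial (2) is therefore at least
$$(k^4+k^2-2)m^2-(2k^2-1)m+1.\tag{11}$$
This is positive for $k\ge2$, because its discriminant is $9-8k^2$.

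Seek $q=c+w(\theta)$ and $z=s\zeta(\theta)$, with $\zeta=\cos\theta+h(\theta)$. Here $w\in C^2$ is $\pi$-periodic with mean zero, and $h\in C^2$ contains only odd harmonics of order at least three. Introduce a real parameter $\mu$ and consider
$$\omega^2w''-2\omega\alpha w'+V_q(q,z)=[V_q(q,z)],\qquad\omega^2\zeta''+\mu\zeta'+W(q,z)\zeta=0.$$
Since $V$ is even in $z$, the first equation is $\pi$-periodic and the second is $\pi$-antiperiodic.

At $(c,s)=(q_0,0)$ there is the solution $(w,h,\omega,\mu)=(0,0,\sqrt m,0)$. The derivative in these four unknowns is block triangular. Its first block is invertible by (11). Its second block,
$$(\hat h,\hat\omega,\hat\mu)\mapsto m(\hat h''+\hat h)-2\sqrt m\,\hat\omega\cos\theta-\hat\mu\sin\theta,$$
is also invertible. So the unknowns are smooth functions of $(c,s)$, and $w=0$ when $s=0$ by uniqueness.

The remaining equation is $[V_q(q,z)]=0$. For $s=0$ it reads $V_q(c,0)=0$. Since $\iota\ne0$, Leray–Schauder continuation gives a connected set of solutions joining $(q_0,0)$ to some level $s=s_0>0$.

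For $s>0$, the energy identity over one period gives $\mu[(z')^2]=0$, so $\mu=0$. These solutions are therefore nonplanar closed orbits. They lie in the component of $(2\pi/\sqrt{\beta_3},q_0)$, which is a branch by Theorem B. ∎
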